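\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ms}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Sharp well-posedness and soliton interactions for the focusing\\[3pt]
integrable combined fractional higher-order mKdV hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We study the Cauchy problem for the focusing combined fractional higher-order mKdV (fhmKdV) hierarchy, whose $N$-solitons were found by Zhang, Weng and Yan from a Riemann-Hilbert (RH) problem. For every member of the hierarchy and every $s\ge0$, we determine exactly the data in $H^s(\R)$ to which the inverse scattering solution extends continuously. The condition is that the scattering coefficient $a(\lambda)$ has no singular inner factor and that each eigenvalue is simple, or double and a zero of the dispersion relation. These data form an invariant dense $G_\delta$ set, on which the flow is global and continuous. No smallness or weighted decay is required, and infinitely many eigenvalues and spectral singularities are allowed. The exceptional data are also dense, and they remain dense for any other continuous extension of the anomalous dispersion relation to complex eigenvalues. For simple eigenvalues with distinct velocities, we prove that any number of fractional solitons and breathers, finite or infinite, interact elastically with one another and with radiation, and we compute the phase shifts.

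\vspace{0.1in}
\noindent{\it Keywords:} Fractional mKdV hierarchy; anomalous dispersion; Riemann-Hilbert problem; global well-posedness; inner functions; soliton resolution

\section{Introduction}

Fractional derivatives are a standard tool for describing transport governed by power laws~\cite{MK}. Inserting one into a soliton equation usually destroys the inverse scattering transform (IST). Ablowitz, Been and Carr~\cite{ABC1,ABC2} avoided this by taking fractional powers of the recursion operator, defined through expansions in squared eigenfunctions. They obtained integrable fractional KdV, nonlinear Schr\"odinger (NLS), mKdV and sine-Gordon equations, together with their one-soliton solutions.

Zhang, Weng and Yan~\cite{ZWY} introduced the combined fractional higher-order mKdV (fhmKdV) hierarchy. From a Riemann-Hilbert (RH) problem with finitely many simple zeros they derived its $N$-soliton formula, and they illustrated elastic collisions for $N\le3$. The method has also been applied to fractional higher-order NLS equations~\cite{WZY}, multi-index hierarchies~\cite{Yan} and the fractional derivative NLS equation, for which An, Ling and Zhang~\cite{ALZ} verified the one-soliton rigorously. Much more is known at integer order. The mKdV equation is globally well-posed on all of $H^s(\R)$ for $s>-1/2$~\cite{HKV}, and soliton resolution holds for generic data in weighted spaces~\cite{CL}. We know of no corresponding published result for the focusing fractional equations.

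Here we find the exact range of validity of the RH solution of the fhmKdV hierarchy. The solution map, first defined on generic Schwartz data, has a limit at $u_0\in H^s(\R)$, $s\ge0$, if and only if the scattering coefficient $a(\lambda)$ of $u_0$ has no singular inner factor and every eigenvalue is either simple, or double and a zero of the dispersion relation (Theorem~\ref{t1}). Both this set and its complement are dense, in contrast with the mKdV equation. The cause is that the anomalous dispersion relation is not holomorphic, and no continuous redefinition at complex eigenvalues cures it (Theorem~\ref{t2}). We also prove elasticity of the interactions for arbitrarily many solitons and breathers in the presence of radiation (Theorem~\ref{t3}).

Several tools have precedents. Defining rough solutions by continuous extension follows Refs.~\cite{KV,HKV}. The $L^2$ scattering theory that we need is a continuum counterpart of the theory of $SU(2)$ nonlinear Fourier series~\cite{Tsai,AMT}, where the role of common inner factors was identified. Conserved Sobolev energies built from $a(\lambda)$ are due to Koch and Tataru~\cite{KT}. We obtain a version suited to strong convergence from a self-adjoint operator, in the spirit of Liv\v{s}ic's characteristic function and of Ref.~\cite{GL}. We prove these auxiliary statements in the form in which we use them.

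Sec.~2 introduces the hierarchy and treats the direct problem for $L^2$ potentials. In Sec.~3 we solve the RH problem and verify that its solution satisfies the fractional equation. Sec.~4 contains the sharp well-posedness theorem, and Sec.~5 the interactions. Sec.~6 gives conclusions and open questions.

\section{Combined fhmKdV hierarchy with anomalous dispersion and $L^2$ potentials}

All potentials are real, and $\|\cdot\|$ is the $L^2$ norm. Fix $\epsilon\in(0,1)$ and a nonzero real polynomial $P(z)=\sum_{\ell=1}^r\alpha_{2\ell+1}(-z)^\ell$. The combined fhmKdV hierarchy~\cite{ZWY} is
\begin{equation}\label{eq}
u_t+P(\widehat L)|\widehat L|^\epsilon u_x=0,\qquad
\widehat L=-\partial^2-4u^2-4u_x\partial_-^{-1}u,\qquad \partial_-^{-1}=\int_{-\infty}^xdy .
\end{equation}
The choice $P(z)=-z$ gives the fractional mKdV (fmKdV) equation. The meaning of the fractional operator is recalled in Sec.~3. The associated spectral problem is
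\begin{equation}\label{zs}
\Phi_x=(i\lambda\sigma_3+U)\Phi,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
U=\begin{pmatrix}0&u\\-u&0\end{pmatrix}.
\end{equation}

{\it Anomalous dispersion relation}.---The phase in the RH problem of Ref.~\cite{ZWY} is $\lambda x-\Omega(\lambda)t$, both for real $\lambda$ and at the eigenvalues, where
\begin{equation}\label{Om}
\Omega(\lambda)=\lambda P(4\lambda^2)|4\lambda^2|^\epsilon,\qquad
\bar\partial\Omega(\lambda)=\epsilon\,\Omega(\lambda)/\lambda^* .
\end{equation}
A star denotes complex conjugation. Thus, in the upper half-plane $\C^+$, the Cauchy-Riemann equation holds only at the zeros of $\Omega$.

{\it Notation from function theory}.---We write $\cH^2$, $\cH^\infty$ and $N^+$ for the Hardy spaces and the Smirnov class of $\C^+$, and use their standard factorization theory~\cite{Gar}. Two functions are {\it coprime} if no nonconstant inner function divides both. A column vector is {\it primitive} if its two entries are coprime. A function is {\it symmetric} if $F(-\lambda^*)=F(\lambda)^*$, and a set is symmetric if it is invariant under $\lambda\mapsto-\lambda^*$.

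A pair $(b,\Theta)$ of symmetric functions is {\it admissible} if $b$ is measurable on $\R$, $|b|<1$ a.e., $\log(1-|b|^2)\in L^1$, and
\begin{equation}\label{Th}
\Theta(\lambda)=\prod_j\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*}\,
\exp\Big(\frac i\pi\int\frac{d\nu(\xi)}{\xi-\lambda}\Big),\qquad
\ms(\Theta):=4\sum_j\im\lambda_j+\frac2\pi\nu(\R)<\infty .
\end{equation}
Here $\lambda_j\in\C^+$, and $\nu\ge0$ is a singular measure. The exponential is the {\it singular inner factor}. We put
\begin{equation}\label{O}
O_b(\lambda)=\exp\Big(\frac1{2\pi i}\int\frac{\log(1-|b(\xi)|^2)}{\xi-\lambda}d\xi\Big),\qquad
\ms(b,\Theta)=\ms(\Theta)-\frac1\pi\int\log(1-|b|^2)d\xi .
\end{equation}
Then $\ms(b,\Theta)=-\lim_{\eta\to\infty}2\eta\log|(\Theta O_b)(i\eta)|$.

{\it Jost solutions}.---For $\lambda\in\C^+$, let $e^{i\lambda x}p(x,\lambda)$ and $e^{-i\lambda x}q(x,\lambda)$ be the solutions of Eq.~\eqref{zs} with $p\to e_1$ as $x\to+\infty$ and $q\to e_2$ as $x\to-\infty$. The matrix $M=M_u=(p,q)$ is the matrix $M_+$ of Ref.~\cite{ZWY}. When $x$ is omitted, it equals $0$. Set
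\[
a=\det M\quad\text{in }\C^+,\qquad b=p^\dagger q\quad\text{a.e. on }\R .
\]
All these functions are symmetric. The {\it eigenvalues} are the zeros of $a$ in $\C^+$, counted with their orders.

\begin{proposition}\label{p1}
Let $u\in L^2$.
\begin{itemize}
\item[(a)] The columns $p,q$ are holomorphic, primitive and nowhere zero in $\C^+$. Their norms are at most $1$ in $\C^+$ and equal to $1$ a.e. on $\R$.
\item[(b)] The map $u\mapsto M_u-\I$ is continuous and injective from $L^2$ to $\cH^2$.
\item[(c)] One has $a=\Theta O_b$ with $(b,\Theta)$ admissible, and $\|u\|^2=\ms(b,\Theta)$.
\item[(d)] If $u_n\to u$ weakly in $L^2$ and $M_{u_n}\to\widetilde M$ locally uniformly in $\C^+$, then $\widetilde M=(d_+p,\,d_-q)$, where $d_\pm$ are holomorphic, $|d_\pm|\le1$, and $d_\pm(i\eta)\to1$ as $\eta\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat $p$, the case of $q$ being the same. Let $\eta=\im\lambda$. The integral equations are
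\begin{equation}\label{vol}
p_1(x)=1-\int_x^\infty up_2\,dy,\qquad p_2(x)=\int_x^\infty e^{2i\lambda(y-x)}up_1\,dy .
\end{equation}
Eliminating $p_2$ gives a Volterra equation whose kernel is dominated by a function with integral at most $\|u\|^2/2\eta$. Hence $p$ exists, is holomorphic in $\lambda$, and is continuous in $u$. It does not vanish, since it is a nonzero solution of a linear system. From $\partial_x|p|^2=4\eta|p_2|^2$ we get $|p|\le1$ and $p_2(\cdot,\lambda)\in L^2$. Eq.~\eqref{vol} now gives
\begin{gather}
|p_1-1|\le\|u\|^2/2\eta,\qquad |p_2|\le\|u\|/2\sqrt\eta,\label{est}\\
2\eta\,(1-p_1(x,i\eta))\to\int_x^\infty u^2dy,\qquad \sqrt\eta\,p_2(x,i\eta)\to0\qquad(\eta\to\infty).\label{asy}
\end{gather}
Let $Y(x,\lambda)$ solve Eq.~\eqref{zs} with $Y(0,\lambda)=\I$. It is entire in $\lambda$, has determinant one, is unitary for real $\lambda$, and has norm at most $e^{|x\im\lambda|}$. Moreover $M(x)=Y(x)M(0)e^{-i\lambda x\sigma_3}$.

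(a) The harmonic function $\re(1-p_1)$ is bounded and nonnegative. Poisson's formula and Eq.~\eqref{asy} give $\int_\R\re(1-p_1(x,\xi))d\xi=\frac\pi2\int_x^\infty u^2dy$. Since
\begin{equation}\label{pl}
|p-e_1|^2=2\re(1-p_1)-(1-|p|^2),
\end{equation}
we have $p(x,\cdot)-e_1\to0$ in $L^2(\R)$ as $x\to+\infty$. For real $\xi$ the norm $|p(x,\xi)|$ does not depend on $x$, so it equals $1$ a.e.

Suppose that an inner function $\theta$ divides $p(0)$. For $x\ge0$ it divides $e^{i\lambda x}Y(x)p(0)=e^{2i\lambda x}p(x)$. It is coprime to $e^{2i\lambda x}$, because $|\theta(i\eta)|\ge|p_1(0,i\eta)|\to1$. Thus $|\theta(\lambda)|\ge|p(x,\lambda)|$ for all $x\ge 0$. Letting $x\to\infty$ shows that $\theta$ is constant.

(b) By Eq.~\eqref{pl}, $\|M-\I\|_{\cH^2}^2=\pi\|u\|^2$. Pointwise convergence and convergence of norms give continuity. If $M_u=M_v$, then $S=Y_v(x)Y_u(x)^{-1}=M_v(x)M_u(x)^{-1}$ is entire of exponential type and unitary on $\R$. It tends to $\I$ along the positive imaginary axis, and by reflection along the negative one. The Phragm\'en-Lindel\"of principle in each quadrant gives $S=\I$ for all $x$, so $u=v$.

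(c) By (a), $|a|\le1$ in $\C^+$ and $|a|^2+|b|^2=1$ on $\R$. By Eq.~\eqref{asy}, $a(i\eta)=1-(\|u\|^2+o(1))/2\eta$. Insert this in the canonical factorization of $a$. It excludes a factor $e^{ic\lambda}$, gives finiteness of $\ms(b,\Theta)$ by Fatou's lemma, and then gives the stated identities.

(d) Weak convergence implies $Y_{u_n}(x,\lambda)\to Y_u(x,\lambda)$, by the integral equation for $Y$ and the Arzel\`a-Ascoli theorem. So $p_{u_n}(x,\lambda)$ converges to a solution of the equation for $p$ with norm at most $1$. The Wronskian of two solutions of that equation is a multiple of $e^{-2i\lambda x}$, so every bounded solution is a multiple $d_+p$. Letting $x\to\infty$ gives $|d_+|\le1$, and Eq.~\eqref{est} gives $d_+(i\eta)\to1$.
\end{proof}

At an eigenvalue $z$ the nonzero vectors $p(z)$ and $q(z)$ are parallel. Choose $k$ with $p_k(z)\ne0$ and put $\beta_z=q_k/p_k$. Then $\beta_z(z)\ne0$, and
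\begin{equation}\label{germ}
(q-\beta_zp)/a\quad\text{is holomorphic near }z .
\end{equation}
This property determines the {\it norming germ} $\beta_z$ modulo $a$. At a simple eigenvalue $\lambda_j$ it amounts to the norming constant $\gamma_j$ in $q(\lambda_j)=\gamma_jp(\lambda_j)$. Replacing $u$ by $u(\cdot+y)$ multiplies $b$ and $\beta_z$ by $e^{2i\lambda y}$. With $q^\perp=(-q_2^*,q_1^*)^T$, and similarly $p^\perp$, we have a.e. on $\R$
\begin{equation}\label{perp}
p=b^*q-a\,q^\perp,\qquad q=b\,p+a\,p^\perp .
\end{equation}

{\it Conserved Sobolev energies}.---For $c\in\R$ consider the self-adjoint operator
\[
T=i\partial+K,\qquad (Kh)(x)=u(x)\int\Big(c+\frac i2\operatorname{sgn}(x-y)\Big)u(y)h(y)\,dy,
\]
with domain $H^1$. The operator $K$ is bounded, and norm continuous in $u\in L^2$. Let $\sigma_u^c$ be the spectral measure of $T$ for the vector $u$. Since $a=p_1(-\infty,\lambda)$, Eq.~\eqref{vol} says for $c=0$ that
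\[
(T-2\lambda)p_2=-\tfrac i2(1+a)u,\qquad \int up_2\,dx=1-a .
\]
Changing $c$ is a rank-one perturbation, and therefore
\begin{equation}\label{weyl}
\int\frac{d\sigma_u^c(k)}{k-2\lambda}=\frac{m}{1+cm},\qquad m=2i\,\frac{1-a(\lambda)}{1+a(\lambda)} .
\end{equation}
In particular, $\cE_s^c(u):=\int(1+k^2)^sd\sigma_u^c(k)$ depends on $u$ only through $a$.

\begin{proposition}\label{p2}
Let $s\ge0$ and $|c|\le2$. A potential $u\in L^2$ lies in $H^s$ if and only if $\cE^c_s(u)<\infty$. Each of $\|u\|_{H^s}$ and $\cE_s^c(u)$ is bounded in terms of the other, uniformly in $c$. If $u_n,u\in H^s$ and $u_n\to u$ in $L^2$, then $u_n\to u$ in $H^s$ if and only if $\cE_s^c(u_n)\to\cE_s^c(u)$.
\end{proposition}

\begin{proof}
Put $A=1+iT=1-\partial+iK$, so that $\cE_s^c(u)=\|A^su\|^2$. Write $s=\kappa+\theta$ with $\kappa$ an integer and $0\le\theta<1$. For two such operators and $\theta>0$,
\[
A^\theta-A'^{\,\theta}=\frac{\sin\pi\theta}\pi\int_0^\infty\tau^\theta(A+\tau)^{-1}(A-A')(A'+\tau)^{-1}d\tau .
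\]
The resolvents have norm at most $(1+\tau)^{-1}$. Hence $A^\theta-(1-\partial)^\theta$ is bounded and norm continuous in $u\in L^2$, and the domain of $A^\theta$ is $H^\theta$. Also, $Kh$ is a trilinear expression in $(u,u,h)$ that is bounded from $(H^\varrho)^3$ to $H^\varrho$ for every $\varrho\ge0$. This follows from Leibniz's rule for integer $\varrho$, and by interpolation in general.

The functions $h_k=A^ku$ satisfy
\begin{equation}\label{rec}
h_0=u,\qquad h_{k+1}=(1-\partial)h_k+iKh_k .
\end{equation}
If $u\in H^s$, then $h_k\in H^{s-k}$ for $k\le\kappa$, continuously in $u$. So $A^su=A^\theta h_\kappa\in L^2$, continuously in $u$. Conversely, if $\cE_s^c(u)<\infty$, then $h_0,\dots,h_\kappa\in H^\theta$. If $h_0,\dots,h_{\kappa-l}\in H^{\theta+l}$, then Eq.~\eqref{rec} gives $h_0,\dots,h_{\kappa-l-1}\in H^{\theta+l+1}$. After $\kappa$ steps, $u\in H^s$. All these steps come with bounds.

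Finally let $u_n\to u$ in $L^2$ and $\cE_s^c(u_n)\to\cE_s^c(u)$. Nonpositive powers of $A_n$ converge in norm to those of $A$. Thus $A_n^su_n\to A^su$ weakly, and then strongly because the norms converge. It follows that $A_n^ku_n\to A^ku$ in $H^\theta$ for $k\le\kappa$. The same induction gives $u_n\to u$ in $H^s$.
\end{proof}

\section{Solutions of the Riemann-Hilbert problem with $L^2$ data}

Given an admissible pair $(b,\Theta)$, the RH problem is to find $M=(p,q)$ with the following properties:
\begin{itemize}
\item Analyticity: $M\in\cH^\infty$, its columns are primitive, and $\det M=a:=\Theta O_b$;
\item Jump: $M^\dagger M=G:=\begin{pmatrix}1&b\\b^*&1\end{pmatrix}$ a.e. on $\R$;
\item Normalization: $M(i\eta)\to\I$ as $\eta\to\infty$.
\end{itemize}
A norming condition will be added below. We solve the problem by compactness.

\begin{lemma}\label{l1}
Let $(b,\Theta)$ be admissible and $u_n\in L^2$. Suppose that $a_{u_n}\to a=\Theta O_b$ locally uniformly, $b_{u_n}\to b$ locally in measure, and $\|u_n\|^2\to\ms(b,\Theta)$. Suppose also that $M_{u_n}\to\widetilde M$ locally uniformly and that the columns of $\widetilde M$ are primitive. Then $u_n$ converges in $L^2$ to a potential $u$ with $M_u=\widetilde M$, $a_u=a$ and $b_u=b$.
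\end{lemma}

\begin{proof}
The sequence $M_{u_n}-\I$ is bounded in $\cH^2$, so its boundary values converge weakly. Lower semicontinuity of $\int_B|M_{u_n}e|^2$, for constant vectors $e$ and bounded measurable sets $B$, gives $\widetilde M^\dagger\widetilde M\le G$ a.e. Both matrices have determinant $|a|^2>0$, so they are equal. Let $u$ be any weak limit point of $u_n$. The factors $d_\pm$ of Proposition~\ref{p1}(d) then have modulus one on $\R$, so they are inner. By primitivity they equal $1$. Thus $M_u=\widetilde M$, which determines $u$. Since $\|u\|^2=\ms(b,\Theta)=\lim\|u_n\|^2$, the convergence is strong.
\end{proof}

Let $\cG$ be the set of {\it generic} potentials: real Schwartz functions for which $a$ has no real zeros and only simple zeros in $\C^+$. We use the classical inverse scattering theorem~\cite[Part I, Ch.~II]{FT}. It states that a Schwartz function $b$ with $|b|<1$, finitely many distinct $\lambda_j\in\C^+$, and arbitrary $\gamma_j\ne0$ are the scattering data of exactly one complex Schwartz potential. For symmetric data, uniqueness forces this potential to be real, so it lies in $\cG$.

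We write $(b_n,\Theta_n)\to(b,\Theta)$ if $b_n\to b$ locally in measure, $\log(1-|b_n|^2)\to\log(1-|b|^2)$ in $L^1$, $\Theta_n\to\Theta$ locally uniformly, and $\ms(\Theta_n)\to\ms(\Theta)$. Every admissible pair is such a limit, with $b_n\in C_c^\infty$, $|b_n|<1$, and $\Theta_n$ a finite Blaschke product whose zeros are simple and avoid a prescribed discrete set. Indeed:
\begin{itemize}
\item Approximate $(b/|b|)\,|\log(1-|b|^2)|^{1/2}$ in $L^2$ by symmetric $\psi_n\in C_c^\infty$, and take $b_n=(\psi_n/|\psi_n|)(1-e^{-|\psi_n|^2})^{1/2}$, which is smooth.
\item Truncate the product in Eq.~\eqref{Th}, and approximate $\nu$ by a symmetric finite sum of small atoms. Replace an atom of mass $\mu$ at $\xi$ by a zero at $\xi+i\mu/2\pi$. Then move the zeros slightly and symmetrically.
\end{itemize}

The norming condition is expressed by symmetric nonzero functions $f,g\in\cH^\infty$, each coprime to $\Theta$. We say that $u$ {\it has data} $(b,\Theta;f,g)$ if
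\begin{equation}\label{data}
b_u=b,\qquad a_u=\Theta O_b,\qquad (fq-gp)/\Theta\in\cH^\infty .
\end{equation}
At a simple eigenvalue the last condition reads $\gamma_j=g(\lambda_j)/f(\lambda_j)$.

\begin{proposition}\label{p3}
(a) Every such quadruple is the data of exactly one $u\in L^2$.

(b) If $u_n$ has data $(b_n,\Theta_n;f,g)$, $u$ has data $(b,\Theta;f,g)$, and $(b_n,\Theta_n)\to(b,\Theta)$, then $u_n\to u$ in $L^2$.

(c) Every $u\in L^2$ has data with $f=p_1+\tau p_2$ and $g=q_1+\tau q_2$, for all but countably many $\tau\in\R$.
\end{proposition}

\begin{proof}
Suppose that $u$ and $\tilde u$ have the same data, and let $S=M_{\tilde u}M_u^{-1}$. Then $aS\in\cH^\infty$. With $h=(fq-gp)/\Theta$ we have $S(p,h)=(\tilde p,\tilde h)$ and $\det(p,h)=fO_b$, so $fO_bS\in\cH^\infty$. Since $f$ and $\Theta$ are coprime, $S\in N^+$. The jump condition makes $S$ unitary on $\R$, so $S$ is a contraction in $\C^+$. As $\det S=1$, it is unitary everywhere and hence constant. Thus $S=\I$ and $u=\tilde u$.

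Next let $u_n$ be as in (b), without assuming that $u$ exists. Let $(\tilde p,\tilde q)$ be any locally uniform limit point of $M_{u_n}$. The vectors $(fq_n-gp_n)/\Theta_n$ are uniformly bounded, so $\tilde h=(f\tilde q-g\tilde p)/\Theta\in\cH^\infty$. We have
\[
\det(\tilde p,\tilde q)=\Theta O_b,\qquad \det(\tilde p,\tilde h)=fO_b,\qquad\det(\tilde q,\tilde h)=gO_b .
\]
An inner divisor of $\tilde p$ therefore divides $\Theta$ and $f$, and is constant. The same holds for $\tilde q$. By Lemma~\ref{l1} and uniqueness, $u_n$ converges to a potential with data $(b,\Theta;f,g)$. This proves (b). It also proves existence, if we take $u_n\in\cG$ from the classical theorem, with the zeros of $\Theta_n$ avoiding those of $fg$.

For (c) we use a standard argument from the arithmetic of inner functions~\cite{Ber}. Let $\theta_\tau$ be the greatest common inner divisor of $p_1+\tau p_2$ and $\Theta$. These functions are pairwise coprime because $p$ is primitive. Hence $\sum_\tau-\log|\theta_\tau(\lambda_0)|\le-\log|\Theta(\lambda_0)|$ whenever $\Theta(\lambda_0)\ne0$, and only countably many $\theta_\tau$ are nonconstant. The same applies to $q$. Finally, $fq-gp=a\,(-\tau,1)^T$.
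\end{proof}

\begin{corollary}\label{c1}
Let $(b,\Theta)$ be admissible with $\nu=0$. Suppose that $a_{u_n}\to\Theta O_b$ locally uniformly, $b_{u_n}\to b$ locally in measure, and $\|u_n\|^2\to\ms(b,\Theta)$. Suppose that, on a disc about each zero $z$ of $\Theta$, there are holomorphic functions $\beta_{z,n}\to\beta_z$, uniformly, such that $\beta_z(z)\ne0$ and $(q_n-\beta_{z,n}p_n)/a_{u_n}$ is holomorphic for large $n$. Then $u_n$ converges in $L^2$ to the unique potential with pair $(b,\Theta)$ and norming germs $\beta_z$.
\end{corollary}

\begin{proof}
Let $(\tilde p,\tilde q)$ be a limit point of $M_{u_n}$. By the maximum principle, $h=(\tilde q-\beta_z\tilde p)/a$ is holomorphic near $z$. Since $\det(\tilde p,h)=1$, neither $\tilde p(z)$ nor $\tilde q(z)=\beta_z(z)\tilde p(z)$ vanishes. An inner divisor of a column divides the Blaschke product $\Theta$, so the columns are primitive and Lemma~\ref{l1} applies.

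If two potentials have the same pair and germs, choose $f,g$ for the first by Proposition~\ref{p3}(c). Then $g/f=\beta_z$ modulo $a$ at each $z$. Since $\nu=0$, the second potential also satisfies Eq.~\eqref{data}, so the two coincide.
\end{proof}

We shall need to move spectral data while staying close in $H^s$.

\begin{proposition}\label{p4}
In Proposition~\ref{p3}(b), let $u\in H^s$. Suppose that, outside a fixed bounded set, $b_n=b$ and the zeros and singular measures of $\Theta_n$ and $\Theta$ agree. Then $u_n\in H^s$ for large $n$, and $u_n\to u$ in $H^s$. Moreover, $\cG$ is dense in $H^s$.
\end{proposition}

\begin{proof}
We use spectral averaging~\cite{Sim}. The map $a\mapsto-1/m=\frac i2\frac{1+a}{1-a}$ sends the unit disc onto $\C^+$. The preimage of $[-C,C]$ is an arc $J_C$ about $-1$, and $J_1$ lies in the interior of $J_2$. Integrate the imaginary part of Eq.~\eqref{weyl} over $|c|\le C$. This shows that the Poisson integral of
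\[
\Sigma_{u,C}=\int_{-C}^C\sigma_u^c\,dc
\]
at $2\lambda$ is the harmonic measure of $J_C$ seen from $a(\lambda)$. It is bounded, so $\Sigma_{u,C}$ is absolutely continuous, with density given by its boundary values.

For large $R$, Eqs.~\eqref{Th}--\eqref{O} show that $a_{u_n}/a_u$ extends holomorphically to $\{|\lambda|>R\}\cup\{\infty\}$, is uniformly bounded there, and has modulus one for real $\lambda$. By Vitali's theorem it tends to $1$ uniformly for $|\lambda|\ge2R$. A small rotation of $J_1$ stays in the interior of $J_2$. Therefore $\Sigma_{u_n,1}\le\Sigma_{u,2}$ on $\{|k|>4R\}$ for large $n$.

By Proposition~\ref{p2}, $(1+k^2)^s$ is integrable for $\Sigma_{u,2}$. Hence $u_n\in H^s$. By Eq.~\eqref{weyl}, $\sigma^c_{u_n}\to\sigma^c_u$ weakly for each $c$. Together with the bound on the tails, this gives
\[
\int_{-1}^1\cE_s^c(u_n)\,dc\to\int_{-1}^1\cE_s^c(u)\,dc,\qquad \liminf\cE_s^c(u_n)\ge\cE_s^c(u).
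\]
So $\cE^c_s(u_n)\to\cE_s^c(u)$ in $L^1(dc)$. Every subsequence has a further subsequence that converges for some $c$, and Proposition~\ref{p2} gives $u_n\to u$ in $H^s$.

For density it suffices to approximate $u\in C_c^\infty$. Then $b$ is a Schwartz function, $a$ is entire, and $\Theta$ is a finite Blaschke product. Take $b_n=(1-\chi/n)b$, where $0\le\chi\le1$ is an even cutoff equal to $1$ on $\{|b|=1\}$. Obtain $\Theta_n$ by splitting multiple zeros vertically. The resulting $u_n$ belong to $\cG$ and tend to $u$ in $H^s$.
\end{proof}

{\it Time evolution}.---For $u_0\in\cG$, let $F_tu_0$ be the potential with scattering data
\begin{equation}\label{flow}
a(\lambda),\qquad b(\lambda)e^{-2i\Omega(\lambda)t},\qquad\gamma_je^{-2i\Omega(\lambda_j)t}.
\end{equation}
This is the IST solution of Refs.~\cite{ABC2,ZWY}. For $b=0$ it is the $N$-soliton of Ref.~\cite{ZWY}, with $\gamma_j=-a_{1j}/a_{2j}$ in the notation used there. It exists by Proposition~\ref{p3}, with $f=1$ and a rational interpolating function $g$. It lies in every $H^s$ by Proposition~\ref{p2}, and it is continuous in $t$, with values in $L^2$, by Corollary~\ref{c1}.

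We check that it solves Eq.~\eqref{eq}. Let $\varphi(x,\lambda)=e^{-2i\lambda x}(q_1^2-q_2^2)(x,\lambda)$. Eq.~\eqref{zs} gives $\partial_-^{-1}(u\varphi)=-e^{-2i\lambda x}q_1q_2$ and $\widehat L\varphi=4\lambda^2\varphi$, where real $\lambda$ is reached by boundary values. For $u=F_tu_0$, and for $\omega(\lambda)=\lambda$ or $\omega=\Omega$, put
\[
X_\omega[u](x)=\frac{2i}\pi\int_\R\omega(\lambda)\frac{b(\lambda)^*}{a(\lambda)}\varphi(x,\lambda)\,d\lambda
+4\sum_j\frac{\omega(\lambda_j)\,\varphi(x,\lambda_j)}{\gamma_j\,a'(\lambda_j)},
\]
using the scattering data of $u$. This function is real by symmetry. We show that $X_\lambda[u]$ is the expansion of $u_x$ in squared eigenfunctions. By the definition in Refs.~\cite{ABC2,ZWY}, the fractional operator multiplies each eigenfunction by $P(4\lambda^2)|4\lambda^2|^\epsilon$, so that $P(\widehat L)|\widehat L|^\epsilon u_x=X_\Omega[u]$.

\begin{proposition}\label{p5}
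For $u_0\in\cG$, the function $u=F_tu_0$ satisfies $u_x=X_\lambda[u]$ and $u_t+X_\Omega[u]=0$ at every $(x,t)$. In particular, the fractional $N$-solitons solve Eq.~\eqref{eq} for every $N$.
\end{proposition}

\begin{proof}
Let $\tilde u$ be obtained from $u$ by multiplying $b$ and $\gamma_j$ by $e^{-2i\omega\delta}$. Thus $\tilde u=u(x-\delta,t)$ if $\omega(\lambda)=\lambda$, and $\tilde u=u(x,t+\delta)$ if $\omega=\Omega$. Fix $x$, and set
\[
W=\frac{\tilde q_1p_1-\tilde p_1q_1+\tilde p_2q_2-\tilde q_2p_2}{a},\qquad
D=e^{-2i\lambda x}(q_1\tilde q_1-q_2\tilde q_2),
\]
with the Jost functions evaluated at $x$. Eq.~\eqref{perp}, translated to $x$, gives $\re W=\re[(b^*-\tilde b^*)D/a]$ on $\R$. The residue of $W$ at $\lambda_j$ is $r_j=(\gamma_j^{-1}-\tilde\gamma_j^{-1})D(\lambda_j)/a'(\lambda_j)$. By the integral equations, $2\eta p_2(x,i\eta)$ and $2\eta q_1(x,i\eta)$ tend to $u(x)$, so $\eta W(i\eta)\to\tilde u(x)-u(x)$.

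Since $|a|$ is bounded below on $\R$, the function
\[
W-\sum_j\frac{r_j}{\lambda-\lambda_j}+\sum_j\frac{r_j^*}{\lambda-\lambda_j^*}
\]
lies in $\cH^2$. It has the same real part on $\R$ as $W$. Poisson's formula at $i\eta$, with $\eta\to\infty$, yields
\[
\tilde u(x)-u(x)=\re\Big\{\frac1\pi\int_\R(b^*-\tilde b^*)\frac Da\,d\lambda-2i\sum_jr_j\Big\}.
\]
Divide by $\delta$ and let $\delta\to0$. By Proposition~\ref{p1}, $D\to\varphi$ boundedly in measure on $\R$, and pointwise in $\C^+$. Since $\omega b\in L^1$, the limit is $-X_\omega[u](x)$.
\end{proof}

\section{Sharp well-posedness with anomalous dispersions}

Let $\cW$ be the set of $u\in L^2$ such that
\begin{itemize}
\item $a_u$ has no singular inner factor, that is, $\nu=0$;
\item each eigenvalue $z$ is simple, or is double and satisfies $P(4z^2)=0$.
\end{itemize}
The number of eigenvalues and the real zeros of $a$ are unrestricted. For the fmKdV equation, the second condition says that all eigenvalues are simple.

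\begin{theorem}\label{t1}
Let $s\ge0$ and $u_0\in H^s(\R)$. The following are equivalent:
\begin{itemize}
\item[(i)] $u_0\in\cW$.
\item[(ii)] Whenever $w_n\in\cG$ and $w_n\to u_0$ in $H^s$, the solutions $F_tw_n$ converge in $H^s$, uniformly for bounded $t$.
\item[(iii)] For some $t\ne0$, $F_tw$ has a limit in $L^2$ as $w\in\cG$ tends to $u_0$ in $H^s$.
\end{itemize}
The limits in (ii) define a group $F_t$ on $\cW\cap H^s$. It is jointly continuous in $(t,u_0)$, preserves $a$, and satisfies $\sup_t\|F_tu_0\|_{H^s}\le C(s,\|u_0\|_{H^s})$. The set $\cW\cap H^s$ is a dense $G_\delta$ subset of $H^s$.
\end{theorem}

The necessity of (i) rests on the next lemma. Fix $t\ne0$ and put $E=e^{-2i\Omega t}$. We write $E[Z]$ for the divided difference of $E$ over a finite set $Z$. The lemma uses only continuity and symmetry of $E$.

\begin{lemma}\label{l2}
Let $u\in H^s$, and let $Z$ be a finite symmetric set of eigenvalues, each of multiplicity at least $\mu$. For $z\in Z$, let $Z_n(z)$ consist of $\mu$ distinct points tending to $z$, with $\bigcup_zZ_n(z)$ symmetric. After passing to a subsequence, there are $w_n\in\cG$ such that $w_n\to u$ in $H^s$, $F_tw_n$ converges weakly, and $M_{F_tw_n}\to\widetilde M$ locally uniformly, with the following property. If neither column of $\widetilde M$ vanishes at $z\in Z$, then $E[Z_n(z)]$ has a finite limit that depends only on $u$, $\widetilde M$, $z$ and $\mu$.
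\end{lemma}

\begin{proof}
Take data $(b,\Theta;f,g)$ for $u$. Replace $\mu$ copies of each zero $z\in Z$ by $Z_n(z)$. Since $fg\ne0$ near $Z$, Propositions~\ref{p3} and~\ref{p4} give potentials $u_n\to u$ in $H^s$ with these eigenvalues. Choose $w_n\in\cG$ within $1/n$ of $u_n$. By Hurwitz's theorem we can choose it so close that it has sets $Z_n'(z)$ of $\mu$ eigenvalues tending to $z$, with $|E[Z_n'(z)]-E[Z_n(z)]|\le1/n$. Pass to a subsequence along which the two stated limits exist.

Suppose that the columns of $\widetilde M$ are nonzero at $z$. They are parallel there, because $\det\widetilde M=a_u$. Choose a row $k$ of $M_u(z)$ and a row $l$ of $\widetilde M(z)$ without zero entries. On a fixed disc about $z$, the holomorphic functions
\[
E_n=(q_l/p_l)[F_tw_n]\cdot(p_k/q_k)[w_n]
\]
converge uniformly to a function $E_\infty$ determined by $M_u$ and $\widetilde M$. By Eq.~\eqref{flow}, $E_n=E$ on $Z_n'(z)$. Cauchy's formula for divided differences gives $E[Z_n'(z)]\to E_\infty^{(\mu-1)}(z)/(\mu-1)!$.
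\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
{\it (i) implies (ii)}.---Let $w_n\to u_0$ as in (ii), let $t_n\to t$, and put $v_n=F_{t_n}w_n$. By Proposition~\ref{p1},
\[
a_{v_n}=a_{w_n}\to a_{u_0},\qquad b_{v_n}\to b_{u_0}e^{-2i\Omega t}\ \text{ in }L^2,\qquad\|v_n\|=\|w_n\|\to\|u_0\| .
\]
Near an eigenvalue $z$ of $u_0$, the functions $\beta_{z,n}=(q_k/p_k)[w_n]$ converge uniformly to $\beta_z$. The potential $w_n$ has one or two eigenvalues near $z$. Let $\Omega_{z,n}$ be the polynomial of least degree that interpolates $\Omega$ at them. If $z$ is simple, then $\Omega_{z,n}\to\Omega_z:=\Omega(z)$. If $z$ is double, then $\bar\partial\Omega(z)=0$ by Eq.~\eqref{Om}. The difference quotient of the smooth function $\Omega$ then tends to $\partial\Omega(z)$ from every direction, so
\[
\Omega_{z,n}\to\Omega_z:=\Omega(z)+\partial\Omega(z)(\lambda-z).
\]
By Eq.~\eqref{flow}, Corollary~\ref{c1} applies to $v_n$ with the functions $\beta_{z,n}e^{-2i\Omega_{z,n}t_n}$. Hence $v_n$ converges in $L^2$ to the unique potential $F_tu_0$ with scattering data
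\begin{equation}\label{flow2}
a,\qquad be^{-2i\Omega t},\qquad\beta_ze^{-2i\Omega_zt}.
\end{equation}
Since $\cE_s^0(v_n)=\cE_s^0(w_n)\to\cE_s^0(u_0)=\cE_s^0(F_tu_0)$, Proposition~\ref{p2} gives convergence in $H^s$. As $t_n\to t$ was arbitrary, (ii) follows.

Joint continuity follows by approximating points of $\cW\cap H^s$ by points of $\cG$. Invariance and the group law follow from Eq.~\eqref{flow2}, and the bound from Proposition~\ref{p2}. Interlacing two sequences shows that (ii) implies (iii).

\smallskip
{\it (iii) implies (i)}.---Suppose that $F_tw\to v$ in $L^2$ as $w\to u_0$, but $u_0\notin\cW$. There are two cases.

\smallskip
{\bf Case 1.} There is a double eigenvalue $z$ with $P(4z^2)\ne0$. Apply Lemma~\ref{l2} with $Z=\{z,-z^*\}$, first with $Z_n(z)=\{z\pm1/n\}$ and then with $Z_n(z)=\{z\pm i/n\}$. Both times $\widetilde M=M_v$, whose columns do not vanish. So the two limits of $E[Z_n(z)]$ agree. But they are $\partial E(z)+\bar\partial E(z)$ and $\partial E(z)-\bar\partial E(z)$, and $\bar\partial E(z)\ne0$ by Eq.~\eqref{Om}. This is a contradiction.

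\smallskip
{\bf Case 2.} There is an eigenvalue $z_0$ of multiplicity at least three, or $\nu\ne0$. Take data $(b,\Theta;f,g)$ for $u_0$. Then $\rho^3$ divides $\Theta$ for a nonconstant symmetric inner function $\rho$ whose zeros and singular measure lie in a bounded set. We take either the Blaschke product with zero set $\{z_0,-z_0^*\}$, or the singular function with measure $\frac13\nu|_{[-R,R]}$ for large $R$.

Choose symmetric finite Blaschke products $\rho_k\to\rho$ with $\ms(\rho_k)\to\ms(\rho)$. We may require that their zeros are simple, lie in a fixed bounded set, and avoid the zeros of $fg\,P(4\lambda^2)$. Let $u_k$ have data $(b,\Theta\rho_k^3/\rho^3;f,g)$. By Proposition~\ref{p4}, $u_k\to u_0$ in $H^s$.

Fix a large $k$. Apply Lemma~\ref{l2} to $u_k$, with $Z$ the zero set of $\rho_k$ and
\[
Z_n(z)=\{z+1/n,\ z-1/n,\ z+i/n\}.
\]
The second divided difference of $\lambda^*$ over this set is $in$. Taylor's formula gives
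\[
E[Z_n(z)]=in\,\bar\partial E(z)+O(1),
\]
which is unbounded. So a column of $\widetilde M$ vanishes at every $z\in Z$. Let $v_k$ be the weak limit of $F_tw_n$. By Proposition~\ref{p1}(a,d), $a_{u_k}=d_+d_-a_{v_k}$, and $d_+d_-$ vanishes on $Z$. Hence $|a_{u_k}|\le|\rho_k||a_{v_k}|$ in $\C^+$. Evaluating at $i\eta$ and letting $\eta\to\infty$, we find a definite loss of mass:
\begin{equation}\label{loss}
\|v_k\|^2\le\|u_k\|^2-\ms(\rho_k).
\end{equation}

Now $v_k$ is a weak limit of $F_tw$ along generic data tending to $u_k$, and $u_k\to u_0$. Our assumption therefore gives $\|v_k-v\|\to0$. It also gives $\|v\|=\|u_0\|$. Letting $k\to\infty$ in Eq.~\eqref{loss} yields $\ms(\rho)\le0$, a contradiction.

\smallskip
Finally, $\cW\cap H^s$ contains the dense set $\cG$. By the equivalence just proved, it is the set of points of $H^s$ at which the oscillation of $F_1|_{\cG}$ vanishes. Hence it is a $G_\delta$ set.
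\end{proof}

{\it An explicit example}.---For the fmKdV equation, take the two-soliton with eigenvalues $i(1\pm\delta)/2$,
\[
u=2\partial_x\arctan\frac{\sinh(\delta x-\omega_-t)}{\delta\cosh(x-\omega_+t)},\qquad
\omega_\pm=\tfrac12\big[(1+\delta)^{3+2\epsilon}\pm(1-\delta)^{3+2\epsilon}\big].
\]
Compare it with the breather with eigenvalues $(i\pm\delta)/2$,
\[
u=2\partial_x\arctan\frac{\sin\big(\delta[x-(3-\delta^2)t']\big)}{\delta\cosh\big(x-(1-3\delta^2)t'\big)},\qquad t'=(1+\delta^2)^\epsilon t .
\]
As $\delta\to0$, both initial values tend in every $H^s$ to $2\partial_x\arctan(x\sech x)$. The solutions tend to
\[
2\partial_x\arctan\big[(x-ct)\sech(x-t)\big],\qquad\text{with } c=3+2\epsilon\ \text{ and }\ c=3,\ \text{respectively}.
\]
The limits agree only for $\epsilon=0$, where they give the double-pole mKdV soliton~\cite{WO}.

Singular inner factors also occur for smooth data, as do infinitely many eigenvalues. Indeed, every admissible pair occurs, with $f=g=1$. If $b$, $\nu$ and the zeros are carried by a bounded set, then $\sigma_u^0$ has compact support by Eq.~\eqref{weyl}, and $u$ lies in every $H^s$.

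\smallskip
{\it Other extensions of the dispersion relation}.---The linearized equation fixes $\Omega$ only on $\R$. One might hope to remove the exceptional data by choosing other values in $\C^+$.

\begin{theorem}\label{t2}
Let $\widetilde\Omega$ be continuous on $\C^+\cup\R$, equal to $\Omega$ on $\R$, and such that $\widetilde\Omega(-\lambda^*)=-\widetilde\Omega(\lambda)^*$. Define $\widetilde F_t$ on $\cG$ by Eq.~\eqref{flow} with $\widetilde\Omega$. For every $s\ge0$ and $t\ne0$, there is a dense set of $u_0\in H^s$ such that $\widetilde F_tw$ has no limit in $L^2$ as $w\in\cG$ tends to $u_0$ in $H^s$. In particular, $H^s\setminus\cW$ is dense in $H^s$.
\end{theorem}

\begin{proof}
Let $E=e^{-2i\widetilde\Omega t}$. Suppose that $E$ were holomorphic in the part of a disc about $0$ lying in the open first quadrant. By symmetry, Morera's theorem and Schwarz reflection, $\widetilde\Omega$ would extend holomorphically to the whole disc. This is impossible, since $\lambda P(4\lambda^2)|2\lambda|^{2\epsilon}$ is not real analytic at $0$. So there are points $z_k\to0$ in the open first quadrant such that $E$ is holomorphic in no neighborhood of $z_k$.

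If the second divided differences of $E$ were bounded near $z_k$, the first ones would be Lipschitz in each variable, and $E$ would be holomorphic there. Hence there are triples $Z_n(z_k)$ tending to $z_k$ with $|E[Z_n(z_k)]|\to\infty$.

Let $u\in H^s$ be nonzero. By Proposition~\ref{p3}(c), choose data $(b,\Theta;f,g)$ with $f(z_k)g(z_k)\ne0$ for all $k$. Let $\rho_k$ be the Blaschke product with zeros $z_k,-z_k^*$, and let $u_k$ have data $(b,\Theta\rho_k^3;f,g)$. Then $u_k\to u$ in $H^s$ by Proposition~\ref{p4}. If $\widetilde F_t$ had a limit $v$ at $u_k$, Lemma~\ref{l2} would apply with $\widetilde M=M_v$ and give a finite limit of $E[Z_n(z_k)]$ along a subsequence. This is a contradiction.
\end{proof}

\section{Interactions of fractional solitons, breathers and radiation}

{\it Infinitely many solitons}.---The formula of Ref.~\cite{ZWY} converges as $N\to\infty$. Take any symmetric family of distinct $\lambda_j\in\C^+$ with $\sum_j\im\lambda_j<\infty$, and any $\gamma_j\ne0$, with conjugate constants at $\lambda_j$ and $-\lambda_j^*$. By Corollary~\ref{c1}, the $N$-solitons built from symmetric truncations converge at $t=0$ in $L^2$ to an element of $\cW$. By Theorem~\ref{t1}, they converge in $L^2$ uniformly for bounded $t$.

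\smallskip
{\it Elastic interactions}.---Let $u_0\in\cW$ have only simple eigenvalues, with no restriction on $b$. The set $\{\lambda_j,-\lambda_j^*\}$ corresponds to a soliton if $\re\lambda_j=0$, and to a breather otherwise. Its velocity is $V_j=\im\Omega(\lambda_j)/\im\lambda_j$. Radiation with real spectral parameter $\xi$ has group velocity $\Omega'(\xi)$. Collect everything faster than $V_j$ in the factor
\begin{equation}\label{fast}
a_j^>(\lambda)=\prod_{V_k>V_j}\frac{\lambda-\lambda_k}{\lambda-\lambda_k^*}\,
\exp\Big(\frac1{2\pi i}\int_{\{\Omega'>V_j\}}\frac{\log(1-|b(\xi)|^2)}{\xi-\lambda}d\xi\Big).
\end{equation}
Define $a_j^<$ by reversing both inequalities. Let $Q_j^\pm(x,t)$ be the fractional soliton or breather with eigenvalues $\{\lambda_j,-\lambda_j^*\}$ and initial norming constant
\[
\gamma_j^\pm=\gamma_j\big[a_j^>(\lambda_j)/a_j^<(\lambda_j)\big]^{\pm1}.
\]
By their explicit formulas, $|Q_j^\pm|\le4\im\lambda_j$, and $Q_j^\pm$ decays exponentially in $|x-V_jt|$. In particular, the series $\sum_jQ_j^\pm$ converges uniformly.

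\begin{theorem}\label{t3}
Let $u_0\in\cW$ have only simple eigenvalues, and suppose that $V_k\ne V_j$ unless $\lambda_k\in\{\lambda_j,-\lambda_j^*\}$. Then
\[
\lim_{t\to\pm\infty}\ \sup_{y\in\R}\Big\|F_tu_0-\sum_{\re\lambda_j\ge0}Q_j^\pm(\cdot,t)\Big\|_{L^2(y,y+1)}=0 .
\]
If $u_0\in H^s$ with $s>1/2$, the difference tends to zero in $L^\infty(\R)$.
\end{theorem}

\begin{proof}
We treat $t\to+\infty$. For $t\to-\infty$ the roles of faster and slower components are exchanged. Take any $t_n\to\infty$ and $x_n\in\R$, and put $w_n=(F_{t_n}u_0)(\cdot+x_n)$. It suffices to show that, along a subsequence, $w_n$ and $\sum_jQ_j^+(\cdot+x_n,t_n)$ have the same local limit.

All $w_n$ have the spectral measure $\sigma^0_{u_0}$. Split $w_n$ by the spectral projection of its operator $T$ onto $[-R,R]$. One part is bounded in $H^1$, and the other has squared norm $\sigma_{u_0}^0(\{|k|>R\})$. So $w_n$ is precompact in $L^2_{\rm loc}$. If $s>1/2$, it is also precompact for locally uniform convergence.

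Passing to a subsequence, assume that $w_n\to w$ locally and weakly, and that $M_{w_n}\to(\tilde p,\tilde q)=(d_+p_w,d_-q_w)$. Assume also that $x_n/t_n\to V$ and $x_n-V_kt_n\to y_k$ for every $k$, with limits in $[-\infty,\infty]$. By hypothesis, $y_k$ is finite for at most one set $\{\lambda_j,-\lambda_j^*\}$. The scattering data of $w_n$ are
\[
b_n=be^{-i\psi_n},\quad \psi_n=2(\Omega t_n-\lambda x_n),\qquad
\gamma_{k,n}=\gamma_ke^{-i\psi_n(\lambda_k)},\quad|\gamma_{k,n}|=|\gamma_k|e^{-2(x_n-V_kt_n)\im\lambda_k}.
\]
Hence $d_+(\lambda_k)=0$ if $y_k=-\infty$, and $d_-(\lambda_k)=0$ if $y_k=+\infty$.

Let $A_\pm=\{\xi\in\R\setminus\{0\}:\pm(\Omega'(\xi)-V)>0\}$. These sets cover $\R$ up to a null set, since $\Omega'$ is analytic and nonconstant on each half-line. Let $\chi\in C_c^\infty(A_+)$. On its support, $\psi_n'\ge ct_n$ with $c>0$ for large $n$, and $\psi_n''=O(t_n)$. One integration by parts gives
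\[
\int\chi e^{i\psi_n-ik\xi}d\xi=O\big((t_n+|k|)^{-1}\big),\qquad k\le0 .
\]
So the distance from $\chi e^{i\psi_n}$ to $\cH^2$ tends to zero. The product of two $\cH^2$ functions has integral zero, and $q_n-e_2$ is bounded in $\cH^2$. Therefore $\int\chi e^{i\psi_n}q_n\,d\xi\to0$. Since $|q_n|=1$, this extends to all $\chi\in L^1(A_+)$. Thus $b_n^*q_n\to0$ weakly on $A_+$, and Eq.~\eqref{perp} gives $\tilde p=-a\tilde q^\perp$ there. Hence $|d_+|\le|a|$ on $A_+$. In the same way, $|d_-|\le|a|$ on $A_-$.

Let $a_\pm$ be the factor of $a$ formed as in Eq.~\eqref{fast} from the set $A_\pm$ and the eigenvalues with $y_k=\mp\infty$. By the maximum principle in $N^+$, we have $d_\pm=a_\pm h_\pm$ with $|h_\pm|\le1$. Since $a=a_wd_+d_-$ and $\nu=0$,
\[
a_wh_+h_-=B,
\]
where $B$ is the Blaschke product of the eigenvalues with finite $y_k$.

If there are no such eigenvalues, then $a_w=1$, so $w=0$. Every $Q_k^+(\cdot+x_n,t_n)$ also tends to zero locally, and we are done.

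Otherwise $y_j$ is finite for some $j$ with $\re\lambda_j\ge0$. Then $V=V_j$, $a_+=a_j^>$ and $a_-=a_j^<$. Along a subsequence, $\gamma_{j,n}\to\gamma\in\C\setminus\{0\}$, and $\tilde q(\lambda_j)=\gamma\tilde p(\lambda_j)$. Neither vector vanishes, for otherwise both would, and $\lambda_j$ would be a multiple zero of $a$. The same holds at $-\lambda_j^*$. So $h_\pm$ are divisors of $B$ without zeros, and the normalization at $i\infty$ gives $h_\pm=1$. Thus $a_w=B$ and $b_w=0$, and the norming constant of $w$ is $\gamma\,a_j^>(\lambda_j)/a_j^<(\lambda_j)$. This identifies $w$ with the limit of $Q_j^+(\cdot+x_n,t_n)$. All other terms of the uniformly convergent series tend to zero locally.
\end{proof}

Each soliton or breather therefore emerges with its eigenvalue and velocity unchanged. Its total displacement between $t=-\infty$ and $t=+\infty$ is
\[
\Delta_j=\frac1{\im\lambda_j}\log\left|\frac{a_j^>(\lambda_j)}{a_j^<(\lambda_j)}\right| .
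\]
This has the form familiar from integer-order equations~\cite{BJM,CL}. The exponent $\epsilon$ and the coefficients $\alpha_{2\ell+1}$ enter only by deciding which components are faster. For $b=0$ and finite $N$, Theorem~\ref{t3} proves, whenever the velocities are distinct, the elasticity illustrated in Ref.~\cite{ZWY}.

\section{Conclusions and discussions}

The RH solution of the focusing combined fhmKdV hierarchy extends from generic Schwartz data, which include the $N$-solitons, to a global continuous flow on $\cW\cap H^s$ for every $s\ge0$. It extends continuously to no other point of $H^s$. The set $\cW\cap H^s$ is a dense $G_\delta$ with empty interior. Thus the hierarchy is well-posed for typical data in the sense of Baire, but on no open set, and no continuous change of the dispersion relation off the real axis restores well-posedness on an open set. For simple eigenvalues with distinct velocities, solutions resolve into solitons and breathers with explicit phase shifts.

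Some questions remain. Outside the generic class, our solutions are limits of the classical solutions of Proposition~\ref{p5}, and we do not claim uniqueness in any other class of solutions. Theorem~\ref{t3} gives neither a decay rate nor the profile of the radiation. We have not treated $s<0$, or extensions of the dispersion relation that have branch cuts in $\C^+$.

\end{document}
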